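\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}

\newcommand{\bits}{\{0,1\}}
\newcommand{\learn}{{\sf learn}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\cls}{\mathcal{C}}
\newcommand{\case}{\medskip\noindent\textbf{Case.}~}

\begin{document}

\title{The Complexity of Learning Formulas with Restriction Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when Boolean formulas can be learned, under arbitrary
distributions, in the restriction access model of Dvir, Rao, Wigderson
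and Yehudayoff. In this model each variable of a random example is left
unassigned with probability $\mu$, and the learner sees what remains of
the target formula after simplification. Formulas of depth two are known
to be learnable in polynomial time for every $\mu>0$, and larger depths
have been open. We show that for every $\mu<1$ depth three is already
hard, assuming that local pseudorandom generators exist. For general
formulas and circuits we prove, with no assumption, that restriction
access is no more useful than ordinary examples. We then show that the
answer changes if simplification preserves the names of gates. In that
case all formulas, of any depth, are learnable in polynomial time when
$\mu\ge 1/2$. The threshold is exact: for every $\mu<1/2$, learning
formulas of depth three is as hard as ordinary PAC learning of DNF, even
with names.
\end{abstract}

\section{Introduction}
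\label{sec:intro}

A system that evaluates a rule on incomplete data often returns a
simplified rule in place of an answer. It substitutes the values it
knows, propagates the constants, and leaves a \emph{residual} that can
be evaluated when the missing values arrive. An observer who collects
residuals sees more than the input-output behavior of the rule, and less
than its text. Dvir, Rao, Wigderson and Yehudayoff~\cite{DRWY}
formalized this as \emph{restriction access} and began the study of
which classes it makes learnable. We answer this question for Boolean
formulas of every depth.

\paragraph{Restriction Access}
An example is drawn from an unknown distribution, and each of its
coordinates is erased independently with probability $\mu$. The learner
receives the residual of the target under the remaining partial
assignment. As in PAC learning~\cite{Val84}, it must predict the target
on fresh examples. Dvir et al.\ showed that decision trees are learnable
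in this model, and that DNF formulas are learnable when $\mu$ is at
least about $0.365$. After improvements in~\cite{WY,BIMP}, Moitra and
Saks~\cite{MS} gave a polynomial-time algorithm for DNF at every
constant $\mu>0$.

These results stop at depth two. To our knowledge, neither an algorithm
nor a hardness result was known for any larger depth. The usual
cryptographic arguments~\cite{KV,DV} do not apply as they stand. They
wire a secret key into the target, and a residual displays parts of that
wiring.

\paragraph{Anonymous Residuals}
In the model of Dvir et al., a residual may be rearranged before the
learner sees it. The learner is therefore not told which gate of one
residual corresponds to which gate of another. We call such residuals
\emph{anonymous}. Our first result is that the DNF algorithm is optimal
in depth. For every $\mu<1$, monotone formulas of depth three are hard
to learn from anonymous residuals, provided that local pseudorandom
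generators of polynomial stretch exist. Some assumption is necessary,
since all formulas are learnable if $\mathrm{P}=\mathrm{NP}$.

For general formulas and for general circuits we prove an unconditional
equivalence. Each of these classes is learnable from anonymous residuals
if and only if it is PAC learnable in the ordinary sense. In all of
these proofs we construct targets whose residuals can be generated from
an example and its label alone.

\paragraph{Named Residuals}
A simplifier may well keep the identifiers of the gates that survive. We
call the residuals in this variant of the model \emph{named}. Our main
algorithmic result is that every formula, of any depth, can be learned
in polynomial time from named residuals when $\mu\ge1/2$. Names do not
make the task trivial. A subformula can influence the output on most
examples and yet never appear in a residual, and the learner must supply
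values for all such subformulas. Indeed, we show that for every
$\mu<1/2$ names are of no help, already at depth three.

The constant $1/2$ has a simple origin. When $\mu\ge 1/2$, the assigned
coordinates of two random restrictions can be coupled so that they are
disjoint. The two restrictions then have a common completion, so they
cannot force a gate to opposite values.

\paragraph{Summary of Contributions}
The paper makes the following contributions:
\begin{itemize}
\item A polynomial-time algorithm that learns all formulas from named
  residuals when $\mu\ge1/2$ (Section~\ref{sec:learning}), and a
  matching hardness result when $\mu<1/2$ (Section~\ref{sec:half})
\item A proof that anonymous residuals do not help to learn formulas or
  circuits, for any $\mu<1$ (Section~\ref{sec:general})
\item Hardness of learning depth-three formulas from anonymous
  residuals, for any $\mu<1$ (Section~\ref{sec:three})
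\end{itemize}

\paragraph{Organization}
Section~\ref{sec:residuals} defines residuals, and
Section~\ref{sec:model} defines the learning model.
Section~\ref{sec:learning} gives the algorithm and
Section~\ref{sec:hardness} gives the hardness results.
Section~\ref{sec:classes} combines them into a classification.
Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:conclusion} lists the questions that remain. Proofs are
in the appendices.

\section{Circuits and Residuals}
\label{sec:residuals}

\subsection{Three-Valued Evaluation}

A \emph{circuit} over $x_1,\dots,x_n$ is a directed acyclic graph with
one distinguished node, the root. Each node is either a leaf, labeled by
a literal, or an AND or OR gate with any number of children. The
\emph{neutral} value of a gate is $1$ for AND and $0$ for OR, and the
other value is \emph{controlling}. A gate without children computes its
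neutral value. The \emph{size} of a circuit is its number of nodes, and
its \emph{depth} is the largest number of gates on a path. A
\emph{formula} is a circuit that is a tree. It is \emph{read-once} if no
variable occurs twice, and \emph{monotone} if no literal is negated.

A \emph{restriction} is a string $\rho\in\{0,1,*\}^n$. We say that
$\rho'$ \emph{extends} $\rho$ if $\rho'_i=\rho_i$ whenever $\rho_i\ne*$.
For $x\in\bits^n$ and $L\subseteq[n]$, the restriction $x^L$ is obtained
by replacing the coordinates of $x$ in $L$ with $*$. The \emph{hybrid}
$\rho\circ x\in\bits^n$ is obtained by filling the stars of $\rho$ with
the corresponding bits of $x$.

Each node $v$ has a value $v(\rho)\in\{0,1,*\}$, given by Kleene's
rules~\cite{Kle}. A literal has value $*$ if its variable does. A gate
takes its controlling value if some child has that value, its neutral
value if all children have that value, and $*$ otherwise. We call $v$
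\emph{live} under $\rho$ if $v(\rho)=*$, and \emph{settled} otherwise.
On strings without stars this is ordinary Boolean evaluation.

\subsection{Simplification}

\begin{defn}
A node of a circuit $F$ is \emph{visible} under $\rho$ if there is a
path from the root to that node on which all nodes, including both ends,
are live. If the root is live, the \emph{residual} $F|_\rho$ is the
circuit induced on the visible nodes. Otherwise it is the constant
$F(\rho)$.
\end{defn}

Thus $F|_\rho$ results from propagating constants and discarding
whatever is no longer connected to the root.

\begin{eg}\label{eg:residual}
Let $F=(x_1\wedge x_2)\vee(x_3\wedge(x_4\vee x_5))$. Call its root $r$,
and call its two AND gates $g$ and $g'$. Under $\rho=(1,*,*,1,*)$, the
gate $x_4\vee x_5$ is settled to $1$. The visible nodes are
$r,g,g',x_2,x_3$, so the residual computes $x_2\vee x_3$. The leaf $x_5$
is live but not visible.
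\end{eg}

The following facts are standard. Garg, Jia and Datta~\cite{GJD} prove
first-order versions of monotonicity and of the correctness of
residuals.

\begin{lem}[Properties of residuals]\label{lem:basic}
For every circuit $F$ and restriction $\rho$, the following hold.
\begin{enumerate}
\item If $v$ is settled under $\rho$ and $\rho'$ extends $\rho$, then
  $v(\rho')=v(\rho)$.
\item Every child of a visible gate is either visible or settled to the
  neutral value of that gate.
\item On input $x$, a visible node $v$ has the value $v(\rho\circ x)$ in
  the residual. In particular $F|_\rho(x)=F(\rho\circ x)$, and this also
  holds when the residual is constant.
\item Removing from a gate a child that is settled to the neutral value
  does not change $F|_\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:residuals}.
\end{proof}

By part~(1), for fixed $x$ the events ``$v$ is live under $x^L$'' and
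``$v$ is visible under $x^L$'' are \emph{increasing} in $L$. That is,
they remain true when $L$ is enlarged.

\section{Learning with Restriction Access}
\label{sec:model}

Fix a rational constant $0<\mu<1$. A subset of $[n]$ is
\emph{$\mu$-random} if it contains each element independently with
probability $\mu$. Let $F$ be the target circuit and $D$ an arbitrary
distribution on $\bits^n$. A \emph{sample} is generated by drawing
$y\sim D$ and an independent $\mu$-random set $M$, and setting
$\rho=y^M$. The learner receives $y$, $F(y)$, $\rho$ and $F|_\rho$.
Including $y$ and $F(y)$ only strengthens our hardness results. Our
algorithm reads nothing but the residuals.

A residual is given as a graph with its gate types and literals, in one
of two forms.
\begin{itemize}
\item Anonymous: The nodes are numbered by a fresh uniformly random
  permutation. For a DNF, the learner sees the surviving parts of the
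  surviving terms in no particular order. This is the setting
  of~\cite{DRWY,MS}.
\item Named: The nodes of $F$ carry distinct numbers, which are the same
  in all samples, and each node of the residual keeps its number.
\end{itemize}

\begin{defn}
A class $\cls$ of circuits is \emph{learnable} from anonymous (or named)
residuals at rate $\mu$ if there is an algorithm with the following
property. It is given $n,s,\varepsilon,\delta$ and independent samples
for some $D$ and some $F\in\cls$ of size at most $s$. It runs in time
polynomial in $n,s,1/\varepsilon,1/\delta$. With probability at least
$1-\delta$, it outputs a circuit $h$ with
$\Pr_{x\sim D}[h(x)\ne F(x)]\le\varepsilon$.
\end{defn}

The polynomial may depend on $\mu$, and $h$ need not belong to $\cls$.
If samples consist of $y$ and $F(y)$ only, the same definition gives
ordinary \emph{PAC learnability}.

\paragraph{Other Simplification Rules}
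Restriction access requires a choice of simplification rules, and we
have chosen constant propagation. One could go on to remove unary gates,
merge adjacent gates of the same type, or delete duplicates. A learner
can carry out such steps by itself. Hence our hardness results remain
true under any further polynomial-time simplification of the residual.

\section{Learning from Named Residuals}
\label{sec:learning}

Named residuals can be superimposed, and their union is a subtree of the
target formula. It is easy to ensure that the nodes outside this subtree
are rarely visible. It does not follow that they are irrelevant, because
a subformula can be invisible for the reason that it is settled. The
hypothesis must guess the values of the missing subformulas. Many
individual guesses may be wrong, and we must prevent the wrong guesses
from reaching the root.

\subsection{The Algorithm}
\label{sec:algorithm}

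Let $F$ be a formula, and let $K$ be a nonempty set of its nodes that is
closed under taking parents. For each gate $g\in K$, insert a new gate
$w_g$ of the same type as a child of $g$, and move under $w_g$ all
original children of $g$ that lie outside $K$. The gate $w_g$ may have
no children. This regrouping does not change the value of any original
node under any restriction. The \emph{chain} of $g$ is the path
\[
v_1=w_g,\quad v_2=g,\quad v_3,\ \dots,\ v_d=\text{the root}.
\]

If $g$ is visible under $\rho$, the \emph{word} of $\rho$ at $g$ on
input $x$ is
\[
v_1(\rho\circ x)\;v_2(\rho\circ x)\cdots v_d(\rho\circ x)\ \in\ \bits^d .
\]
This word can be computed from $K$, $x$ and the named residual
$F|_\rho$. The nodes $v_2,\dots,v_d$ are visible, so
Lemma~\ref{lem:basic}(3) gives their values. By
Lemma~\ref{lem:basic}(2), the value of $v_1$ is obtained by applying the
operation of $g$ to its visible children outside $K$. The \emph{run} of
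a word is the length of its longest constant prefix.

The algorithm $\learn$ is shown in Figure~\ref{fig:learn}. It has an
integer parameter $t$. To guess the value of $w_g$, it trusts the one
sample in which the value of $w_g$ persists furthest up the chain.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{enumerate}
\item Draw $t^2$ samples. Let $K$ be the set of nodes that are visible
  in at least one of them.
\item If $K$ is empty, draw one more sample and return its residual.
\item For each gate $g\in K$, draw fresh samples until $t$ of them have
  $g$ visible. Store the residuals of these $t$ samples.
\item Return the hypothesis $h$ that acts as follows on input $x$.
  \begin{enumerate}
  \item For each gate $g\in K$, compute the words at $g$ of its $t$
    stored samples. Take the first word whose run is longest, and let
    $b_g$ be its first bit.
  \item Evaluate the tree on $K$ at $x$, with each $w_g$ replaced by the
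    constant $b_g$.
  \end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{Definition of $\learn(t)$}
\label{fig:learn}
\end{figure}

\begin{eg}
In Example~\ref{eg:residual}, suppose that $K=\{r,g,g',x_2,x_3\}$. Then
$w_g$ has the single child $x_1$, and the chain of $g$ is $w_g,g,r$. Let
$x=(0,0,1,1,0)$. The restriction $(1,*,*,1,*)$ gives the hybrid
$(1,0,1,1,0)$ and the word $101$, whose run is $1$. The restriction
$(*,1,0,*,*)$ gives the hybrid $(0,1,0,1,0)$ and the word $000$, whose
run is $3$. With these two stored samples, $b_g=0$.
\end{eg}

\subsection{Correctness and Running Time}

\begin{thm}[Correctness of $\learn$]\label{thm:learn}
Let $\mu\ge1/2$. For every formula $F$ of size at most $s$ and every
distribution $D$, the hypothesis of $\learn(t)$ has expected error at
most $6s^2/t$, and the expected number of samples is at most $3st^3$.
Consequently, formulas are learnable from named residuals at rate $\mu$,
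with $O(s^7/(\varepsilon^3\delta^4))$ samples.
\end{thm}
\begin{proof}
See Appendix~\ref{app:learning}.
\end{proof}

The bound does not depend on the depth of $F$, and the algorithm does
not need to know $\mu$. The proof uses two lemmas, which we state next.

\subsection{Hybrids and Error Paths}

The first lemma compares the hybrids of $x$, which the learner can
evaluate, with random restrictions of $x$ itself. It is the only place
where we use $\mu\ge1/2$.

\begin{lem}[Hybrids]\label{lem:hybrid}
Let $\mu\ge1/2$. Fix $x\in\bits^n$ and a set $Q$ of nodes of any circuit
over $x_1,\dots,x_n$. Let $\rho$ be the restriction of a sample, either
unconditioned or conditioned on the visibility of a given node of $F$.
Let $L$ be $\mu$-random. Then
\begin{align*}
\Pr[\,v(\rho\circ x)=v(x)\text{ for all }v\in Q\,]
 &\ \ge\ \Pr[\,\text{all }v\in Q\text{ are settled under }x^L\,],\\
\Pr[\,v(\rho\circ x)\ne v(x)\text{ for all }v\in Q\,]
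 &\ \le\ \Pr[\,\text{all }v\in Q\text{ are live under }x^L\,].
\end{align*}
\end{lem}
\begin{proof}
See Appendix~\ref{app:learning}.
\end{proof}

The second lemma traces an error of $h$ to a single guess. Fix a
nonempty $K$ and an input $x$. Call a gate $g\in K$ \emph{relevant} if
every node on its chain has the value $F(x)$ at $x$. Call it
\emph{wrong} if it is relevant and $b_g\ne F(x)$. If the chain of $g$ is
$v_1,\dots,v_d$ and $0\le j\le d$, let $E_{g,j}$ be the family of sets
$L$ such that, under $x^L$, the nodes $v_1,\dots,v_j$ are settled and
the nodes $v_{j+1},\dots,v_d$ are live.

\begin{lem}[Error paths]\label{lem:path}
If $h(x)\ne F(x)$, then every $L\subseteq[n]$ belongs to $E_{g,j}$ for
some wrong gate $g$ and some $j$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:learning}.
\end{proof}

Together the lemmas explain the choice of the longest run. Suppose that
$E_{g,j}$ has noticeable probability. Then the lowest $j$ nodes of the
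chain are often settled, so some stored word is likely to start with $j$
correct bits. A wrong guess then needs a word that starts with $j$
incorrect bits. Such a word is likely only if the lowest $j$ nodes are
often live. The upper nodes are often live as well, and the two events
are positively correlated. Hence a node outside $K$ is often visible,
which Step~1 has made unlikely.

\section{Hardness of Learning}
\label{sec:hardness}

Our hardness results simulate restriction access from ordinary examples.
The following definition adds a simulator to the prediction-preserving
reductions of Pitt and Warmuth~\cite{PW}. All polynomials in it are
polynomials in $n$, $s$ and a parameter $\lambda$.

\begin{defn}\label{def:hides}
A class $\cls$ \emph{hides in} a class $\cls'$ at rate $\mu$ if, for all
$n,s,\lambda$, there are
\begin{enumerate}
\item an encoding $e:\bits^n\to\bits^N$, computable in polynomial time;
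\item for each $F\in\cls$ of size at most $s$, a circuit $F^*\in\cls'$
  of polynomial size with $F^*(e(x))=F(x)$ for all $x$;
\item a polynomial-time simulator that is given $x$, $F(x)$ and a
  $\mu$-random $L\subseteq[N]$, but not $F$. For every $F$ and $x$, it
  outputs the residual of $F^*$ under $e(x)^L$, except with probability
  $\mathrm{poly}(n,s,\lambda)\cdot2^{-\Omega(\lambda)}$.
\end{enumerate}
For anonymous residuals, the simulator need only be correct up to
isomorphism.
\end{defn}

\begin{lem}[Simulation]\label{lem:sim}
If $\cls$ hides in $\cls'$ at rate $\mu$, and $\cls'$ is learnable from
residuals of the corresponding kind at rate $\mu$, then $\cls$ is PAC
learnable.
\end{lem}
\begin{proof}
See Appendix~\ref{app:hardness}.
\end{proof}

\subsection{Rates below One Half}
\label{sec:half}

When $\mu<1/2$, a group of variables is more likely to be entirely
assigned than entirely erased. A tribes function~\cite{BL} of repeated
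copies of one bit is then usually settled, whichever value the bit has.
We use this to make the whole residual constant, so that there are no
names to see.

\begin{thm}[Hardness below one half]\label{thm:half}
Let $\mu<1/2$. If monotone read-once formulas are learnable from named
residuals at rate $\mu$, then all formulas are PAC learnable. If those
of depth three are learnable in this way, then DNF formulas are PAC
learnable.
\end{thm}
\begin{proof}
See Appendix~\ref{app:hardness}.
\end{proof}

\subsection{Anonymous Residuals of Formulas and Circuits}
\label{sec:general}

When $\mu\ge1/2$, the root cannot be almost always settled on both
positive and negative examples. We therefore allow a large residual and
make its shape independent of the target. Each wire is represented by
two rails, one for each truth value. The false rail is settled to $0$
and disappears. The true rail survives, but without names the learner
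cannot tell which of the two rails it is.

\begin{thm}[Anonymous residuals do not help]\label{thm:general}
Let $0<\mu<1$. Formulas are learnable from anonymous residuals at rate
$\mu$ if and only if they are PAC learnable. The same holds for
circuits.
\end{thm}
\begin{proof}
See Appendix~\ref{app:hardness}.
\end{proof}

\subsection{Anonymous Residuals at Depth Three}
\label{sec:three}

The construction for Theorem~\ref{thm:general} has at least logarithmic
depth. For depth three we use the following assumption on Goldreich's
generator~\cite{Gol00}, in the form stated by Daniely and
Vardi~\cite{DV}. For $a\in\bits^n$ and $S=(i_1,\dots,i_k)$, write
$a_S=(a_{i_1},\dots,a_{i_k})$.

\begin{assm}[Local pseudorandom generators]\label{assm:prg}
For every constant $\sigma>1$ there are a constant $k$ and a predicate
$P:\bits^k\to\bits$ with the following property. Let $a\in\bits^n$ be
uniform. Let $S_1,\dots,S_{n^\sigma}$ be independent uniform $k$-tuples
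of distinct elements of $[n]$. Given the tuples, no probabilistic
polynomial-time algorithm distinguishes the bits
$P(a_{S_1}),\dots,P(a_{S_{n^\sigma}})$ from uniform bits with advantage
more than $1/3$.
\end{assm}

Daniely and Vardi express $S\mapsto P(a_S)$ as a DNF with one term for
each satisfying assignment of $P$. We replace its variables by wide
clauses, so that a residual shows only the false clauses of each term.
This can still leak information, because it shows the positions in which
$a_S$ differs from each satisfying assignment. We remove the leak by
adding dummy terms. The terms then form a code that is uniform on every
$k-1$ coordinates, and the number of terms with a given pattern of
differences depends only on the label.

\begin{thm}[Hardness at depth three]\label{thm:three}
Under Assumption~\ref{assm:prg}, monotone formulas of depth three are
not learnable from anonymous residuals at any rate $0<\mu<1$.
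\end{thm}
\begin{proof}
See Appendix~\ref{app:hardness}.
\end{proof}

\begin{eg}
For $k=2$ the construction has eight terms, and each example falsifies
two clauses, $C$ and $C'$. On every negative example, the false clauses
are $C$ alone in two terms, $C'$ alone in two terms, and both in four
terms. These numbers are the same for all $P$ and all $a$.
\end{eg}

\section{Application to Standard Classes}
\label{sec:classes}

The preceding theorems classify every depth and every rate.

\begin{cor}\label{cor:classification}
Suppose Assumption~\ref{assm:prg} holds, and let $d\ge3$ be a constant.
Let $\cls$ be the class of formulas of depth at most $d$, of circuits of
depth at most $d$, or of all formulas. Then $\cls$ is not learnable from
anonymous residuals at any rate $0<\mu<1$. It is learnable from named
residuals if and only if $\mu\ge1/2$.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:three}. Under
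Assumption~\ref{assm:prg}, DNF formulas are not PAC learnable~\cite{DV},
so Theorem~\ref{thm:half} gives hardness with names for $\mu<1/2$. For
$\mu\ge1/2$ we apply Theorem~\ref{thm:learn}. A circuit of constant
depth unfolds into a formula of polynomial size, whose nodes are named
by paths from the root. Such a node is visible exactly when its path
lies in the residual of the circuit. Hence the named residual of the
formula can be computed from that of the circuit.
\end{proof}

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & Anonymous, any $\mu$ & Named, $\mu<1/2$ & Named, $\mu\ge1/2$\\
\hline
Depth two~\cite{DRWY,MS} & learnable & learnable & learnable\\
Constant depth $d\ge3$ & hard & hard & learnable\\
All formulas & hard & hard & learnable\\
\hline
\end{tabular}
\end{center}

The last row also holds under other assumptions, because
Theorems~\ref{thm:half} and~\ref{thm:general} are reductions from
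ordinary PAC learning. For example, formulas are not PAC learnable if
factoring Blum integers is hard~\cite{KV}. Circuits are not PAC
learnable if one-way functions exist~\cite{GGM,HILL}, so one-way
functions already make circuits hard to learn from anonymous residuals.

\section{Related Work}
\label{sec:related}

\paragraph{Restriction Access}
Dvir et al.~\cite{DRWY} reduce learning DNF to \emph{population
recovery}, the problem of estimating a distribution from samples with
erased coordinates. Wigderson and Yehudayoff~\cite{WY} solve that
problem in quasi-polynomial time for every constant rate. Batman et
al.~\cite{BIMP} obtain polynomial time for $\mu>1-1/\sqrt2$, and Moitra
and Saks~\cite{MS} do so for every $\mu>0$. These algorithms overcome
anonymity by statistical means, and Theorem~\ref{thm:three} shows that
this cannot be done one level higher. In a comment on~\cite{DRWY},
Goldreich~\cite{GolMC} proposes a generic model in which the learner
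receives some device for the restricted function, not necessarily
derived from the target. A residual is one such device, so our hardness
results apply to learners that must work for every choice of device.

\paragraph{Other Forms of Access}
Angluin et al.~\cite{AACW} study a learner that may inject values into
the wires of a circuit but observes only the output. Our learner is
passive and observes part of the interior. Angluin and
Kharitonov~\cite{AK} use cryptography to show that membership queries do
not help to learn several classes. Theorem~\ref{thm:general} is a
statement of the same kind for residuals, with a simulation that is
information-theoretic.

\paragraph{Techniques}
Our analysis of $\learn$ uses Harris's inequality~\cite{Har}. The walk
in Lemma~\ref{lem:path} is a variant of the root-to-leaf walk of
Karchmer and Wigderson~\cite{KW}. Making a formula read-once by copying
variables is due to Kearns et al.~\cite{KLPV}. Dual-rail encoding is
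folklore, and placing a circuit on a fixed public graph is the idea of
universal circuits~\cite{Val76}. The encoding of tuples and the test on
held-out labels in Theorem~\ref{thm:three} follow Daniely and
Vardi~\cite{DV}. The new ingredients are the longest-run rule, its
analysis through hybrids, and the constructions that make residuals
independent of the target.

\section{Conclusion}
\label{sec:conclusion}

Under a standard assumption, distribution-free learning from anonymous
residuals ends at depth two. If gates keep their names, it extends to
all formulas, exactly when each variable is erased with probability at
least one half.

Two questions are not settled here. The first is whether general
circuits are learnable from named residuals at $\mu\ge1/2$. Our
algorithm takes time polynomial in the number of paths, which may be
exponential. The second concerns the uniform distribution. Our hard
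distributions repeat each bit many times, so they leave open whether
anonymous residuals help when the examples are uniform.

\appendix

\section{Proofs from Section~\ref{sec:residuals}}
\label{app:residuals}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) We use induction from the leaves. A settled literal keeps its value.
A settled gate has either one child with the controlling value or only
children with the neutral value, and these children keep their values.

(2) A visible gate is live, so no child has the controlling value. Each
live child is visible through this gate.

(3) We use induction from the leaves. The variable of a visible leaf is
a star of $\rho$, so it has the same value in $x$ and in $\rho\circ x$.
At a visible gate, the children missing from the residual have the
neutral value on $\rho\circ x$, by (1) and (2). If the root is settled,
the claim follows from (1).

(4) The removal changes no value under $\rho$, and the removed edge lies
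on no path of live nodes.
\end{proof}

\section{Proofs from Section~\ref{sec:learning}}
\label{app:learning}

We prove the two lemmas first and then the theorem. We use Harris's
inequality~\cite{Har}: if $L$ is $\mu$-random and $A,B$ are increasing
families of sets, then
$\Pr[L\in A\cap B]\ge\Pr[L\in A]\Pr[L\in B]$. We also use the bound
$p(1-p)^m\le 1/m$, which holds for $0\le p\le1$ and $m\ge1$.

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
Write $\rho=y^M$, and let $V$ be the event on which we condition. (In
the unconditioned case $V$ is the sure event.) For each fixed $y$, the
event $V$ is increasing in $M$. Let $A$ be an increasing family that
does not depend on $y$. Applying Harris's inequality for each $y$ and
averaging gives $\Pr[M\in A\text{ and }V]\ge\Pr[M\in A]\Pr[V]$. The set
$[n]\setminus L$ is $(1-\mu)$-random and $1-\mu\le\mu$. Therefore
\begin{equation}\label{eq:dominate}
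\Pr[M\in A\mid V]\ \ge\ \Pr[M\in A]\ \ge\ \Pr[\,[n]\setminus L\in A\,].
\end{equation}

Both $x$ and $\rho\circ x$ extend the restriction $x^{[n]\setminus M}$.
By Lemma~\ref{lem:basic}(1), every node $v$ that is settled under
$x^{[n]\setminus M}$ satisfies $v(\rho\circ x)=v(x)$.

Let $A$ be the family of sets $M$ such that all nodes of $Q$ are settled
under $x^{[n]\setminus M}$. This family is increasing, and
\eqref{eq:dominate} gives the first inequality. Next let $A$ be the
family of sets $M$ such that some node of $Q$ is settled under
$x^{[n]\setminus M}$. Then \eqref{eq:dominate} gives
\[
\Pr[\,v(\rho\circ x)=v(x)\text{ for some }v\in Q\mid V\,]\ \ge\
\Pr[\,\text{some }v\in Q\text{ is settled under }x^L\,].
\]
Taking complements gives the second inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Assume $F(x)=1$. The other case follows by exchanging AND with OR and
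$0$ with $1$. Consider the tree whose nodes are those of $K$ and the
nodes $w_g$. Let $\hat v$ be the value that Step~4(b) gives to a node
$v$ of this tree. Below, ``settled'' means settled under $x^L$ in the
regrouped formula. By Lemma~\ref{lem:basic}(1), a settled node $v$ is
settled to $v(x)$.

We walk down from the root through nodes $v$ with $v(x)=1$ and
$\hat v=0$. We also ensure that the walk moves from a settled node only
to a settled node. The root has the required values, because
$h(x)\ne F(x)$. Suppose that the walk is at a gate $v\in K$.

\case $v$ is an AND gate. All its children have value $1$ at $x$, and if
$v$ is settled then all of them are settled. Move to a child $u$ with
$\hat u=0$.

\case $v$ is an OR gate. All its children $u$ have $\hat u=0$. If $v$ is
settled, move to a child that is settled to $1$. Otherwise move to any
child with value $1$ at $x$.

\medskip
The walk cannot reach a literal $v\in K$, because there $\hat v=v(x)$.
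So it ends at some $w_g$, and it has traversed the chain of $g$. All
nodes on this chain have value $1$ at $x$, and $b_g=0$. Hence $g$ is
wrong. The settled nodes form a final segment of the walk. If there are
$j$ of them, then $L\in E_{g,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
For a node $v$ of $F$, let $p_v$ be the probability that $v$ is visible
in a sample. The parent of a visible node of a formula is visible, so
the set $K$ of Step~1 is closed under taking parents.

\medskip\noindent\textbf{One chain.}
Fix a nonempty $K$ and an input $x$, and put $c=F(x)$. Let $g$ be a
relevant gate with chain $v_1,\dots,v_d$. For a $\mu$-random $L$ and
$1\le j\le d$, define the following probabilities, all under $x^L$:
\begin{align*}
a_j&=\Pr[v_1,\dots,v_j\text{ are settled}], &
u_j&=\Pr[v_1,\dots,v_j\text{ are live}],\\
q_j&=\Pr[v_{j+1},\dots,v_d\text{ are live}], &
\pi_g(x)&=\Pr[v_1,\dots,v_d\text{ are live}].
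\end{align*}
We have $\Pr[L\in E_{g,j}]\le\min(a_j,q_j)$. Harris's inequality gives
$u_jq_j\le\pi_g(x)$.

The $t$ samples stored for $g$ are independent, and each is conditioned
on the visibility of $g$. Apply Lemma~\ref{lem:hybrid} to the nodes
$v_1,\dots,v_j$ of the regrouped formula, all of which have value $c$ at
$x$. Each word starts with $j$ copies of $c$ with probability at least
$a_j$. It starts with $j$ copies of $1-c$ with probability at most
$u_j$.

Suppose that $g$ is wrong and that some word starts with $j$ copies of
$c$. Then the chosen word has run at least $j$ and first bit $1-c$, so
it starts with $j$ copies of $1-c$. Hence
\[
\Pr[g\text{ is wrong}]\ \le\ (1-a_j)^t+t\,u_j .
\]
Multiplying by the bound on $\Pr[L\in E_{g,j}]$, we obtain
\begin{equation}\label{eq:chain}
\Pr[g\text{ is wrong}]\cdot\Pr[L\in E_{g,j}]
\ \le\ a_j(1-a_j)^t+t\,u_jq_j\ \le\ \frac1t+t\,\pi_g(x).
\end{equation}
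The final bound also holds for $j=0$, since
$\Pr[L\in E_{g,0}]=\pi_g(x)$.

\medskip\noindent\textbf{All chains.}
By Lemma~\ref{lem:path}, whenever $h(x)\ne F(x)$ we have
\[
\sum_{g\text{ wrong}}\ \sum_j\Pr[L\in E_{g,j}]\ \ge\ 1 .
\]
Relevance and the families $E_{g,j}$ do not depend on the samples of
Step~3. There are at most $s$ gates in $K$, and each has at most
$s+2\le3s$ values of $j$. Taking the expectation over Step~3 and using
\eqref{eq:chain} gives
\[
\Pr[h(x)\ne F(x)\mid K]\ \le\ \frac{3s^2}{t}
 +3st\sum_{g\text{ relevant}}\pi_g(x).
\]
If the whole chain of $g$ is live, then $w_g$ has a live child. This
child lies outside $K$ and is visible in $F$. Different gates $g$ have
different children. Moreover, for $x\sim D$ the restriction $x^L$ is
distributed as in a sample. Averaging over $x$ therefore gives
\begin{equation}\label{eq:givenK}
\Ex[\text{error of }h\mid K]\ \le\ \frac{3s^2}{t}
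 +3st\sum_{v\notin K}p_v .
\end{equation}

If $K$ is empty, then $h(x)=F(\rho\circ x)$ for a fresh sample $\rho$.
Apply the second inequality of Lemma~\ref{lem:hybrid} with $Q$
consisting of the root. It shows that the expected error is at most
$p_{\mathrm{root}}$, so \eqref{eq:givenK} holds in this case too.

Finally,
$\Ex\sum_{v\notin K}p_v=\sum_vp_v(1-p_v)^{t^2}\le s/t^2$. Hence the
expected error of $h$ is at most $6s^2/t$.

\medskip\noindent\textbf{Running time.}
A gate $g$ lies in $K$ with probability at most $t^2p_g$. If it does,
Step~3 draws $t/p_g$ samples for it in expectation. The expected total
number of samples is at most $t^2+1+st^3\le3st^3$.

Take $t=\lceil12s^2/(\varepsilon\delta)\rceil$, and stop the algorithm
if it requests more than $6st^3/\delta$ samples. By Markov's inequality,
it is stopped with probability at most $\delta/2$, and the error of the
unstopped algorithm exceeds $\varepsilon$ with probability at most
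$\delta/2$. Step~4 evaluates at most $st$ stored residuals, so $h$ can
be written as a circuit in polynomial time.
\end{proof}

\section{Proofs from Section~\ref{sec:hardness}}
\label{app:hardness}

The reductions below sample $\mu$-random sets. With fair coins this
incurs an exponentially small statistical error, which we absorb into
the error of the simulation.

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Run the learner for $\cls'$ with accuracy $\varepsilon$ and confidence
parameter $\delta/2$. To supply a sample, draw an ordinary example
$(x,F(x))$ and a $\mu$-random $L$. Hand over $e(x)$, $F(x)$, $e(x)^L$
and the output of the simulator, randomly renumbered in the anonymous
case. Unless the simulator fails, this is a true sample for the target
$F^*$ and the distribution of $e(x)$.

The number of samples is polynomial in
$n,s,\lambda,1/\varepsilon,1/\delta$. Choose
$\lambda=\lceil C(n+s+1/\varepsilon+1/\delta)\rceil$ for a sufficiently
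large constant $C$. Then the probability that any simulation fails is at
most $\delta/2$. If the learner returns $h$, return $x\mapsto h(e(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We verify Definition~\ref{def:hides} and apply Lemma~\ref{lem:sim}. Let
$\gamma=\mu/(1-\mu)<1$. Let $w$ be the least positive integer with
$4s\lambda\gamma^w\le1$, and let $r=\lceil\lambda(1-\mu)^{-w}\rceil$.
Then $w=O(\log(2s\lambda))$, and $r\le2\lambda(1-\mu)^{-w}$ is
polynomial in $s$ and $\lambda$. Let $T$ be the AND of $r$ disjoint
clauses, each an OR of $w$ variables. Erase each variable with
probability $\mu$.
\begin{itemize}
\item If all variables were $0$, then $T$ is settled as soon as some
  clause has no erased variable. This fails with probability
  $(1-(1-\mu)^w)^r\le \exp(-\lambda)$.
\item If all variables were $1$, then $T$ is settled unless some clause
  is entirely erased. This happens with probability at most
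  $r\mu^w\le2\lambda\gamma^w\le1/(2s)$.
\end{itemize}

Introduce a block of $rw$ variables for each triple $(\ell,p,q)$, where
$\ell$ is a literal over $x_1,\dots,x_n$, $p\in[s]$ and
$q\in[\lambda]$. The encoding $e(x)$ sets all variables of this block to
$\ell(x)$. Number the leaves of $F$. Let $F_q$ be obtained by replacing
the $p$th leaf, with label $\ell$, by a copy of $T$ on the block
$(\ell,p,q)$. Put $F^*=F_1\vee\dots\vee F_\lambda$. This formula is
monotone and read-once, and $F^*(e(x))=F(x)$. The simulator outputs the
constant $F(x)$.

Let $b\in\bits$, and suppose that in $F_q$ all copies of $T$ with value
$b$ are settled. By induction, every node above them with value $b$ is
then settled. So if $F(x)=0$, the root of $F^*$ is settled except with
probability $s\lambda\exp(-\lambda)$. If $F(x)=1$, each $F_q$ is settled
to $1$ with probability at least $1/2$. These events are independent, so
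the root is settled except with probability $2^{-\lambda}$. In both
cases the simulator is correct whenever the root is settled.

If $F$ is a DNF, the layers of $F^*$ are OR, OR, AND, AND, OR. Merging
adjacent layers of the same type gives depth three and does not change
the value of the root under any restriction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A sample contains an ordinary example, so one direction is immediate.
For the other, by Lemma~\ref{lem:sim} it suffices to show that each of
the two classes hides in itself. We may assume $n\ge2$.

\medskip\noindent\textbf{A public skeleton.}
A \emph{skeleton} is a rooted acyclic graph whose leaves are labeled by
variables and whose inner nodes have two ordered children. A
\emph{program} for it assigns a function
$\varphi_v:\bits^2\to\bits$ to each inner node $v$. From $n$ and $s$
alone, we construct a skeleton $U$ of polynomial size on which every
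target of size at most $s$ can be programmed.

For formulas we use Spira's theorem~\cite{Spi}: a formula of size $s$
has an equivalent formula of fan-in two and depth $O(\log s)$. Take a
complete binary tree of this depth. Replace each of its leaves by a
binary tree of depth $O(\log n)$ that contains all the variables. Each
lower tree can be programmed to compute any literal or constant, and
projections fill any unused levels. The result is a tree $U$ of depth
$O(\log(ns))$.

A circuit of size $s$ can be written as a sequence of $O(s^2)$ binary
operations. Give each operation two fresh binary trees as its children,
each built over all variables and all earlier operations. Projections in
these trees select the two operands.

\medskip\noindent\textbf{The target.}
Introduce variables $z_{i,b,\ell}$ for $i\in[n]$, $b\in\bits$ and
$\ell\in[\lambda]$. The encoding $e(x)$ sets $z_{i,b,\ell}=1$ exactly
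when $x_i=b$. Fix a program for $F$ on $U$. For each node $v$ of $U$ and
each $b\in\bits$, define a gate
\[
R_{v,b}=
\begin{cases}
\displaystyle\bigwedge_{\ell\in[\lambda]}z_{i,b,\ell}
 &\text{if $v$ is a leaf labeled $x_i$,}\\[4mm]
\displaystyle\bigvee_{(c,c'):\ \varphi_v(c,c')=b}
 (R_{u,c}\wedge R_{u',c'})
 &\text{if $v$ has children $u,u'$.}
\end{cases}
\]
Let $F^*$ be the circuit with root $R_{\mathrm{root},1}$. By induction,
$R_{v,b}$ is true on $e(x)$ exactly when $v(x)=b$. Hence
$F^*(e(x))=F(x)$. For formulas we unfold $F^*$ into a tree. Each level
of $U$ multiplies the size by at most a constant, so the size remains
polynomial.

\medskip\noindent\textbf{The simulator.}
Call $L$ \emph{good} if, for each $i$, some variable $z_{i,1-x_i,\ell}$
is not erased. This fails with probability at most $n\mu^\lambda$. We
claim that for good $L$, every false rail $R_{v,1-v(x)}$ is settled to
$0$ under $e(x)^L$. For leaves this is the definition of a good set. At
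an inner node, every pair $(c,c')\ne(u(x),u'(x))$ involves a false rail
of a child, so its AND gate is settled to $0$ by induction. All pairs
under $R_{v,1-v(x)}$ are of this kind, which proves the claim.

If $F(x)=0$, the residual is therefore the constant $0$. If $F(x)=1$,
the root is a true rail. At each true rail $R_{v,v(x)}$ of an inner
node, all children except the one for $(u(x),u'(x))$ are settled to $0$.
By Lemma~\ref{lem:basic}(4), we may remove them. The part that remains
connected to the root is a circuit $G_x$ with the following description.
Each inner node of $U$ is replaced by a unary OR above a binary AND, and
each leaf $x_i$ is replaced by $\bigwedge_\ell z_{i,x_i,\ell}$. This
description does not involve the program. The simulator builds $G_x$ and
outputs its residual under $e(x)^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $k$, a predicate $P:\bits^k\to\bits$ and a string $a\in\bits^n$.

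\medskip\noindent\textbf{The target.}
Introduce $N=kn^2$ variables $z_{j,i,\ell}$, with $j\in[k]$ and
$i,\ell\in[n]$, and define clauses
$C_{j,i}=\bigvee_{\ell}z_{j,i,\ell}$. For $S=(i_1,\dots,i_k)$, the
encoding $e(S)$ sets $z_{j,i,\ell}=0$ exactly when $i=i_j$. Thus the
false clauses are $C_{1,i_1},\dots,C_{k,i_k}$.

Let $\Sigma=\bits^2$, and define the code
\[
\Gamma=\bigl\{((\alpha_1,\beta_1),\dots,(\alpha_k,\beta_k))\in\Sigma^k
 \ :\ P(\alpha_1,\dots,\alpha_k)\oplus\beta_1\oplus\dots\oplus\beta_k=1
 \bigr\}.
\]
The target is the monotone formula of depth three
\[
F_a=\bigvee_{c\in\Gamma}T_c,
\qquad\text{where}\qquad
T_c=\bigwedge_{(j,i):\ (a_i,0)\ne c_j}C_{j,i}.
\]
For $S$ as above, let $y=((a_{i_1},0),\dots,(a_{i_k},0))\in\Sigma^k$.
The clauses of $T_c$ that are false on $e(S)$ are exactly the
$C_{j,i_j}$ with $c_j\ne y_j$. So $T_c$ is true exactly when $c=y$.
Since $y\in\Gamma$ exactly when $P(a_S)=1$, we have $F_a(e(S))=P(a_S)$.
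The size of $F_a$ is $O(4^kkn^2)$. For fixed $k$ and large $n$, both the
size and $N$ are at most $n^3$.

\medskip\noindent\textbf{The simulator.}
Call $L$ \emph{good} if every true clause has a variable that is not
erased. This fails with probability at most $kn\mu^n$. For good $L$, all
true clauses are settled to $1$ under $e(S)^L$.

\case $P(a_S)=1$. The term $T_y$ is settled to $1$, so the residual is
the constant $1$.

\case $P(a_S)=0$. By Lemma~\ref{lem:basic}(4), we may remove all true
clauses from all terms. For $J\subseteq[k]$, let $m_J$ be the number of
$c\in\Gamma$ that differ from $y$ in exactly the positions of $J$. What
remains of $F_a$ is an OR of terms, with $m_J$ copies of
$\bigwedge_{j\in J}C_{j,i_j}$ for each $J$.

We compute these numbers. Since $y\notin\Gamma$, we have
$m_\emptyset=0$. Let $I\subseteq[k]$ be nonempty, and consider the
$4^{|I|}$ strings that agree with $y$ outside $I$. For any fixed
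$j\in I$, flipping $\beta_j$ exchanges those in $\Gamma$ with those not
in $\Gamma$. Hence $\sum_{J\subseteq I}m_J=4^{|I|}/2$. By
inclusion-exclusion,
\[
m_J=\frac{3^{|J|}-(-1)^{|J|}}{2}.
\]
So, up to isomorphism, the remaining formula depends only on $S$. The
simulator builds it and outputs its residual under $e(S)^L$.

\medskip\noindent\textbf{The distinguisher.}
Suppose that monotone formulas of depth three are learnable from
anonymous residuals at rate $\mu$. With $\varepsilon=\delta=1/10$, size
bound $n^3$ and at most $n^3$ variables, the learner runs in time at
most $n^\kappa$ for all large $n$. Here $\kappa\ge1$ is an integer that
does not depend on $k$ or $P$. Let $k$ and $P$ be given by
Assumption~\ref{assm:prg} for $\sigma=\kappa+1$.

The distinguisher receives $n^\sigma$ tuples, each with a label. It
applies the encoding and the simulator to the first $n^\kappa$ labeled
tuples, renumbers the residuals at random, and runs the learner on these
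samples for $n^\kappa$ steps. It rejects if the learner has not output a
circuit $h$. Otherwise it takes $n$ unused tuples $S$, and accepts if
$h(e(S))$ differs from the label on at most $n/4$ of them.

Suppose that the labels are $P(a_S)$. Then the simulated samples are
within statistical distance $n^\kappa\cdot kn\mu^n=o(1)$ of true samples
for $F_a$. With probability $9/10-o(1)$, the error of $h$ is at most
$1/10$. By Hoeffding's inequality, the distinguisher accepts with
probability at least $9/10-o(1)$. If the labels are uniform, the unused
labels are independent of the predictions, and the distinguisher accepts
with probability $o(1)$. Its advantage exceeds $1/3$ for all large $n$,
which contradicts Assumption~\ref{assm:prg}.
\end{proof}

\end{document}
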